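\documentclass[10pt]{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\De}{\mathcal{D}}
\newcommand{\Om}{\Omega}
\newcommand{\CMan}{\mathbb{C}Man}
\newcommand{\IVB}{\mathbf{IVB}}
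\newcommand{\PERF}{\mathbf{Perf}}
\newcommand{\OM}{\mathbf{\Omega}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\DR}{\mathbf{dR}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\hCh}{\widehat{\mathbf{Ch}}}
\newcommand{\Cech}[1]{{#1}^{\check{\dagger}}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\colim}{colim}

\title{Deligne Chern Character and Characteristic Classes for Infinity Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glass, Miller, Tradler and Zeinalian constructed a Chern character for infinity vector bundles as a map of simplicial presheaves with values in Hodge cohomology. We show that it lifts uniquely to de Rham and to rational Deligne cohomology, and that the lift comes from Chern classes in integral Deligne cohomology. To do so we compute the cohomology of the stack of infinity vector bundles in each of these theories. We then prove that every invariant of perfect complexes with values in one of these theories, if it commutes with pullback, is a polynomial in the Chern classes. No additivity, compactness or boundedness is assumed. Finally, we determine the induced maps on higher homotopy groups over compact manifolds: they all vanish for the Hodge Chern character, but not for its Deligne lift.
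\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Chern classes of a holomorphic vector bundle live in several cohomology theories. Integral Deligne cohomology maps to integral singular cohomology and to filtered de Rham cohomology, and the latter maps to Hodge cohomology. On a projective manifold all of these classes extend to coherent sheaves by means of locally free resolutions. On a general complex manifold such resolutions need not exist \cite{Vo}, and each theory has called for a construction of its own.

O'Brian, Toledo and Tong \cite{OTT1} used twisting cochains to obtain classes in Hodge cohomology. Green \cite{Gr} reached filtered de Rham cohomology, by a method developed further by Hosgood \cite{Ho}. On compact manifolds, Grivaux \cite{Gv} constructed classes in rational Deligne cohomology, leaving the integral case open, and Bott--Chern classes were given by Wu \cite{Wu} and by Bismut, Shen and Wei \cite{BSW}. The usual tool for comparing such constructions is the uniqueness theorem of \cite[Section 6]{Gv}. It concerns compact manifolds and has the Whitney formula among its hypotheses.

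Glass, Miller, Tradler and Zeinalian \cite{GMTZ} turned the construction of \cite{OTT1} into a map of simplicial presheaves $\Ch:\IVB\to\OM$. Here $\IVB$ is built from finite complexes of holomorphic vector bundles with connection, and $\OM$ from holomorphic forms with the zero differential. They showed that its \v{C}ech sheafification is a map of hypersheaves once the dimension of the manifolds and the length of the complexes are bounded. A de Rham completion was obtained for vector bundles in \cite{GTZ}, where the case of coherent sheaves is described as work in progress.

In this paper we lift $\Ch$ to Deligne cohomology and find all characteristic classes of infinity vector bundles. Section \ref{SEC:presheaves} introduces the coefficient systems $\A(k)$ for Hodge, de Rham, Betti and Deligne cohomology. It also removes the bounds just mentioned and identifies $\Cech{\IVB}$ with the stack $\PERF$ of perfect complexes. In section \ref{SEC:cohomology} we show that the map from $\PERF$ to algebraic $K$-theory is an isomorphism on cohomology. Writing $R_m$ for the part of weight $m$ of $\Z[c_1,c_2,\dots]$, where $c_i$ has weight $i$, we obtain:

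\begin{customthm}{\ref{THM:cohomology}}
For each coefficient system $\A$ and each simplicial presheaf $Y$,
\[
H^j(Y\times\IVB,\A(k))\cong\prod_{r\in\Z}\ \bigoplus_{0\le 2m\le j}H^{j-2m}(Y,\A(k-m))\otimes R_m .
\]
The index $r$ is the rank, and the $c_i$ are Chern classes in integral Deligne cohomology.
\end{customthm}

In section \ref{SEC:lift} this gives our extension of the main theorem of \cite{GMTZ}. The hypersheaves $\DD\to\DR\to\HH$ represent rational Deligne, filtered de Rham and Hodge cohomology in bidegrees $(2k,k)$, and $\HH$ is the factor of $\Cech{\OM}$ in which $\Ch$ takes its values.

\begin{customthm}{\ref{THM:lift}}
On the site of all complex manifolds, $\Ch:\IVB\to\HH$ lifts to a map $\hCh:\IVB\to\DD$, which is unique up to homotopy. The lift is additive and multiplicative, and its components are the Newton polynomials in the integral classes $c_i$, divided by $k!$. The space of lifts of $\Ch$ to $\DR$ is contractible.
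\end{customthm}

A map of simplicial presheaves carries infinitely many coherence data, which most constructions of characteristic classes do not supply. Section \ref{SEC:natural} shows that the classification holds without them.

\begin{customthm}{\ref{THM:natural}}
Let $\theta$ assign a class $\theta(E)\in H^j(X,\A(k))$ to each isomorphism class of perfect complexes $E$ on each complex manifold $X$, compatibly with pullback. Then $\theta$ is induced by a unique element of $H^j(\IVB,\A(k))$. The same holds if $\theta$ is given only on compact manifolds.
\end{customthm}

Thus $\theta$ is a polynomial in the Chern classes, whose coefficients depend only on the rank and lie in the cohomology of a point. In section \ref{SEC:higher} we turn to the invariants on higher homotopy groups proposed in \cite{GMTZ}. Theorem \ref{THM:higher} shows that they vanish on $\pi_n$ for $n\geq 2$ over every manifold. Over a compact manifold $\Ch$ also vanishes on $\pi_1$, while $\hCh$ records the eigenvalues of an automorphism.

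Several of our methods come from earlier work. Producing Chern classes by sheafifying $K$-theory is Gillet's method \cite{Gi}. Bhatt \cite[Construction 4.10, Remark 4.11]{Bh} applies it to the algebraic stack of perfect complexes; see also \cite{Cl} for Deligne cohomology. We claim no novelty for this mechanism. What we add is that \emph{every} class arises from it, which is what identifies $\Ch$ and gives uniqueness. For $\mathbb A^1$-invariant theories the comparison of $\PERF$ with $K$-theory is due to Blanc \cite{Bl}. Hodge and Deligne cohomology are not $\mathbb A^1$-invariant, and we use $\PP^1$-homotopies instead, as in the work of Annala, Hoyois and Iwasa \cite{AI, AHI}, who treat the stack of algebraic vector bundles. Section \ref{SEC:natural} adapts Grivaux's use of modifications and of deformation to the normal cone.

We do not give a closed cocycle formula for $\hCh$, and we do not prove a Riemann--Roch theorem in Deligne cohomology.

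\begin{notation}
Complex manifolds are Hausdorff and second countable, with components of bounded dimension. They form the site $\CMan$. A \emph{presheaf} is a simplicial presheaf on $\CMan$, regarded as a presheaf of spaces. All limits, colimits and mapping spaces are homotopical. A \emph{local equivalence} is a map which is an equivalence on all stalks, and $F\to LF$ denotes hypersheafification. Pullbacks and tensor products of complexes are derived. We write $BGL_n$ for the stack of holomorphic vector bundles of rank $n$, with universal bundle $V_n$. We write $\Gr_{n,N}$ for the Grassmannian of $n$-planes in $\C^N$, with tautological subbundle $V_{n,N}$.
\end{notation}

\section{The Simplicial Presheaves $\PERF$ and $\DD$}\label{SEC:presheaves}

We first describe the targets of our maps, and then their common source.

\begin{definition}\label{DEF:coefficients}
Let $\Lambda$ be $\Z$, $\Q$ or $\C$, and let $\Om^\bullet$ be the holomorphic de Rham complex. A \emph{coefficient system} is one of the following families $\A=(\A(k))_{k\in\Z}$ of complexes of sheaves on $\CMan$:
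\begin{enumerate}
\item Hodge: $\Om^k[-k]$, which is zero for $k<0$;
\item de Rham: $\Om^{\geq k}$;
\item Betti: $\Lambda(k)=(2\pi i)^k\Lambda$;
\item Deligne: the homotopy fiber product $\Lambda(k)_\De=\Lambda(k)\times_{\Om^\bullet}\Om^{\geq k}$.
\end{enumerate}
Each is a graded $E_\infty$-algebra and receives a multiplicative map from $\Z(*)_\De$. We have $\Z(1)_\De\simeq\OO^*[-1]$; see \cite{EV}.
\end{definition}

\begin{note}\label{NOTE:cohomology}
For a presheaf $F$ put $R\Gamma(F,\A(k))=R\mathrm{Hom}(\Z[F],\A(k))$, computed in the derived category of abelian sheaves on $\CMan$. When $\A$ is understood we write $H^j(F,k)$ for its cohomology. On manifolds this is ordinary hypercohomology. The functor $R\Gamma(-,\A(k))$ takes colimits to limits, and it inverts every map which is an integral homology isomorphism on stalks. Moreover $H^j(F,k)=0$ for $j<0$.

The cohomology $H^j(\pt,k)$ of a point vanishes outside the following cases. For the Hodge system it is $\C$ when $j=k=0$. For the de Rham system it is $\C$ when $j=0$ and $k\le0$. For the Betti system it is $\Lambda(k)$ when $j=0$. For the Deligne system it is $\Lambda(k)$ when $j=0$ and $k\le 0$, and $\C/\Lambda(k)$ when $j=1$ and $k>0$.
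\end{note}

\begin{definition}
Let $\DD$, $\DR$ and $\HH$ be the hypersheaves obtained by applying the Dold--Kan functor to
\[
X\longmapsto\prod_{k\ge0}\tau_{\le0}\big(R\Gamma(X,\A(k))[2k]\big)
\]
for the rational Deligne, the de Rham and the Hodge system, respectively. Thus $\pi_n\Map(F,\DD)=\prod_kH^{2k-n}(F,\Q(k)_\De)$, and likewise for $\DR$ and $\HH$.
\end{definition}

The presheaf $\OM$ of \cite{GMTZ} is the product of the Eilenberg--Mac\,Lane presheaves of the terms $\Om^p\cdot u^k$, with $|u|=-2$ and $p\le 2k$. By Cartan's Theorem B, $L\OM$ is the product of the corresponding Eilenberg--Mac\,Lane hypersheaves. The factors with $p=k$ make up $\HH$. The map $\Ch$ of \cite[Definition 3.12, Theorem 3.13]{GMTZ} lands in these factors, and we view it as a map $\IVB\to\HH$.

For a presheaf $F$, its \v{C}ech sheafification \cite[Definition 4.1]{GMTZ} is the colimit, over open covers, of the totalization of $F$ on the \v{C}ech nerve. We take this to be the filtered colimit
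\[
\Cech F(X)=\colim_{S}\ \lim_{U\in S}F(U)
\]
over the covering sieves $S$ of open subsets of $X$. The next proposition is stated in \cite[Proposition 5.2]{GMTZ} for truncated presheaves; see \cite{GM} for presheaves of sets and related results. We prove it in appendix \ref{APP:cech}.

\begin{proposition}\label{PROP:cech}
If $F(\emptyset)$ is contractible, then $\Cech F(X)\simeq LF(X)$ for every $X$.
\end{proposition}

\begin{definition}
Let $\Perf(X)$ be the stable $\infty$-category of complexes of $\OO_X$-modules which are locally quasi-isomorphic to bounded complexes of finite free modules. Let $\PERF(X)$ be its underlying space of objects and equivalences. (In \cite{GMTZ} this symbol denotes a presheaf objectwise equivalent to $\IVB$.)
\end{definition}

Since derived categories of sheaves satisfy hyperdescent, $\PERF$ is a hypersheaf. Since $X$ is smooth, a complex is perfect exactly when its cohomology sheaves are coherent and, locally, almost all zero. No global bound is imposed.

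\begin{corollary}\label{COR:IVB}
We have $\Cech\IVB\simeq\PERF$, and $\Cech\Ch:\Cech\IVB\to\Cech\OM$ is a map of hypersheaves on all of $\CMan$.
\end{corollary}
\begin{proof}
By \cite[Proposition 2.10]{GMTZ}, $\IVB(U)$ is equivalent to the maximal Kan complex in the dg-nerve of finite complexes of bundles with connection on $U$, where morphisms ignore the connections. Forgetting connections gives a map $\IVB\to\PERF$. Free modules admit connections, and vector bundles have no higher cohomology on Stein open sets. Hence both stalks at $x\in X$ are the space of perfect complexes over $\OO_{X,x}$, and the map is a local equivalence. Both $\IVB(\emptyset)$ and $\OM(\emptyset)$ are contractible, so proposition \ref{PROP:cech} applies.
\end{proof}

In particular $\IVB$ and $\PERF$ have the same cohomology, and we use them interchangeably.

\section{The Cohomology of $\IVB$}\label{SEC:cohomology}

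We compute the cohomology of $BGL_n$, and then pass to $\PERF$ through $K$-theory. Throughout, $\A$ is any coefficient system.

\subsection{Vector bundles}
The results of this subsection are analytic versions of known facts; compare \cite{EV, AI}. A vector bundle of rank $n$ on a presheaf $Y$ is a map $Y\to BGL_n$. Its Grassmann bundles are defined by pulling back the universal ones.

\begin{lemma}\label{LEM:LH}
Let $G=\Gr_n(W)\to Y$ be a Grassmann bundle over a presheaf. Let $b_a\in H^{2k_a}(G,\Z(k_a)_\De)$ be finitely many classes whose Betti images restrict to a basis of the integral cohomology of each fiber. Then multiplication by the $b_a$ gives an isomorphism
\[
\bigoplus_aH^{j-2k_a}(Y,k-k_a)\xrightarrow{\ \cong\ }H^j(G,k).
\]
\end{lemma}
\begin{proof}
The map comes from a map of complexes which is natural for presheaves over $Y$, and both complexes take colimits to limits. So we may assume that $Y$ is a manifold, and then, by descent, that $G=Y\times\Gr_{n,N}$ with $Y$ a polydisc.

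The Betti case is the Leray--Hirsch theorem. The Hodge case follows from the K\"unneth formula, because $H^q(\Gr_{n,N},\Om^p)$ is zero for $p\ne q$ and is $H^{2p}(\Gr_{n,N},\C)$ for $p=q$. The de Rham case follows by descending induction on $k$, using the triangles $\Om^{\ge k+1}\to\Om^{\ge k}\to\Om^k[-k]$. Since $\Om^\bullet\simeq\C$, the Deligne case follows from the five lemma.
\end{proof}

The first Chern class of a line bundle is its class in $H^1(Y,\OO^*)=H^2(Y,\Z(1)_\De)$. Lemma \ref{LEM:LH} for projective bundles then defines $c_i(V)\in H^{2i}(Y,\Z(i)_\De)$ by Grothendieck's relation. These classes are natural and refine the topological ones.

\begin{lemma}\label{LEM:P1}
For every presheaf $Y$, the restrictions $H^j(Y\times\PP^1,k)\to H^j(Y,k)$ to $Y\times0$ and to $Y\times1$ agree.
\end{lemma}
\begin{proof}
Every class has the form $a+b\cdot c_1(\OO(1))$ with $a$ and $b$ pulled back from $Y$. Both restrictions are equal to $a$.
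\end{proof}

\begin{lemma}\label{LEM:approx}
Let $V$ have rank $n$ on a presheaf $Y$, and let $T$ be the tautological subbundle on $G=\Gr_n(V\oplus\OO^N)$. The two summands give maps
\[
Y\xrightarrow{\ \sigma\ }G\xleftarrow{\ \iota\ }Y\times\Gr_{n,N},\qquad \sigma^*T=V,\quad\iota^*T=V_{n,N}.
\]
If $j\le2(N-n)$, then $\iota^*$ is bijective on $H^j(-,k)$.
\end{lemma}
\begin{proof}
The integral cohomology of $\Gr_{n,N}$ and of $\Gr_{n,N+n}$ is generated by the Chern classes of the tautological bundle, with no relations in weights at most $N-n$. Apply lemma \ref{LEM:LH} to both bundles over $Y$, using bases of homogeneous polynomials which in these weights consist of all monomials. Basis elements of higher weight contribute cohomology of $Y$ in negative degree, which is zero.
\end{proof}

\begin{proposition}\label{PROP:BGL}
For every presheaf $Y$,
\[
H^j(Y\times BGL_n,k)=\bigoplus_{0\le2m\le j}H^{j-2m}(Y,k-m)\otimes\big(R_m\cap\Z[c_1,\dots,c_n]\big).
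\]
If $j\le2(N-n)$, restriction to $Y\times\Gr_{n,N}$ is an isomorphism on this group.
\end{proposition}
\begin{proof}
By lemma \ref{LEM:LH}, the right hand side maps isomorphically onto $H^j(Y\times\Gr_{n,N},k)$. So it suffices to show that restriction is injective. Apply lemma \ref{LEM:approx} to $V_n$ on $Y\times BGL_n$. Let $\tau:G\to Y\times BGL_n$ be the projection to $Y$ together with the classifying map of $T$. Then $\tau\sigma=\id$, and $\tau\iota$ factors through $Y\times\Gr_{n,N}$. If a class $a$ restricts to zero there, then $\iota^*\tau^*a=0$. Hence $\tau^*a=0$, and $a=\sigma^*\tau^*a=0$.
\end{proof}

It follows that $H^{2k}(BGL_n\times BGL_{n'},\Lambda(k)_\De)$ injects into the Betti cohomology of a product of large Grassmannians, for $\Lambda=\Z$ or $\Q$. So the usual formulas for direct sums and tensor products hold for vector bundles on every presheaf. In particular $c_i(V\oplus\OO)=c_i(V)$.

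\subsection{Comparison with $K$-theory}
Let $S_\bullet(X)$ be Waldhausen's construction \cite{Wa} on $\Perf(X)$. Thus $S_n(X)$ is the space of diagrams $E_1\to\dots\to E_n$ of perfect complexes. Put $\KK(X)=\Omega|S_\bullet(X)|$, and let $\kappa:\PERF\to\KK$ be the canonical map. If $E'\to E\to E''$ is an exact triangle on a presheaf $Y$, that is, a map $Y\to S_2$, then
\begin{equation}\label{EQ:additivity}
\kappa(E)=\kappa(E')+\kappa(E'')\quad\text{in }\pi_0\Map(Y,\KK).
\end{equation}

\begin{definition}
A map $f$ of presheaves is a \emph{cohomological equivalence} if $\id_Y\times f$ induces an isomorphism on $H^j(-,k)$ for all presheaves $Y$, all $j,k$, and all coefficient systems. A \emph{$\PP^1$-homotopy} from $h_0$ to $h_1$ is a map $h:F\to F'(-\times\PP^1)$, or equivalently $F\times\PP^1\to F'$, whose restrictions to $0$ and $1$ are $h_0$ and $h_1$.
\end{definition}

Cohomological equivalences are closed under composition and colimits. They include the maps which are homology isomorphisms on stalks. By lemma \ref{LEM:P1} they also include the maps which are invertible up to $\PP^1$-homotopy.

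Fix a section $t$ of $\OO_{\PP^1}(1)$ vanishing at $0$. Direct sum makes $\PERF$ and the $S_n$ into presheaves of $E_\infty$-monoids. We write $(-)^\gp$ for objectwise group completion, and identify grouplike $E_\infty$-monoids with connective spectra.

\begin{lemma}\label{LEM:gp}
The map $\PERF\to\PERF^\gp$ is a cohomological equivalence.
\end{lemma}
\begin{proof}
Write $M=\PERF$ and consider the maps $M\times M\to M\times M$ given by
\[
\phi(E,E')=(E,E\oplus E'),\qquad\psi(E,E')=(E,E[1]\oplus E').
\]
Both composites send $(E,E')$ to $(E,E\oplus E[1]\oplus E')$. The cone $\OO_0$ of $t:\OO(-1)\to\OO$ restricts to $\C\oplus\C[1]$ at $0$, and to zero at $1$. So $E\mapsto E\boxtimes\OO_0$ is a $\PP^1$-homotopy from $E\oplus E[1]$ to $0$. Therefore $\phi$ is a cohomological equivalence.

Now $\phi$ is a map of $E_\infty$-monoids which carries the inclusion of the first factor to the diagonal. So it induces a map between the cofibers, in $E_\infty$-monoids, of these two maps $M\to M\times M$. Each cofiber is the realization of a bar construction with terms $(M\times M)\times M^n$, and the induced map is $\phi\times\id$ in each degree. Hence it is a cohomological equivalence.

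The first cofiber is $M$, by way of the second factor. A map from the second cofiber to an $E_\infty$-monoid $M'$ is a pair of maps $f,g:M\to M'$ with a nullhomotopy of $f+g$. This is the same as an invertible element $g$ of the monoid of maps $M\to M'$, that is, a map $M^\gp\to M'$. So the second cofiber is $M^\gp$, and the induced map is the group completion map.
\end{proof}

\begin{theorem}\label{THM:K}
The map $\kappa:\PERF\to\KK$ is a cohomological equivalence.
\end{theorem}
\begin{proof}
We use a group-completed variant of the construction of Gillet and Grayson \cite{GG}. Let $N_n=S_{n+1}$ be the presheaf of diagrams $E_0\to\dots\to E_n$. These form the simplicial path object of $S_\bullet$. So $|N_\bullet|$ is contractible, and there is a simplicial map $q:N_\bullet\to S_\bullet$ sending such a diagram to $E_1/E_0\to\dots\to E_n/E_0$. Let $\Phi_n$ be the fiber, in presheaves of spectra, of $q:N_n^\gp\to S_n^\gp$.

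In each degree $q$ has an additive section $s$, which inserts $E_0=0$. Thus $N_n^\gp\simeq\Phi_n\oplus S_n^\gp$, and $\Phi_n$ is connective. Realization commutes with group completion and with fibers of spectra. The monoids $|N_\bullet|$ and $|S_\bullet|$ are connected, so they are already grouplike. Hence $|\Phi_\bullet|\simeq\Omega|S_\bullet|=\KK$, and $\kappa$ is the composite
\[
\PERF\to\PERF^\gp=\Phi_0\to|\Phi_\bullet|.
\]
Realizations of connective spectra are computed on underlying spaces. By lemma \ref{LEM:gp}, it is therefore enough to show that each degeneracy $\Phi_0\to\Phi_n$ is a cohomological equivalence.

In the homotopy category of presheaves of connective spectra, the differences $h_0-h_1$, for maps of spectra $h:A\to B(-\times\PP^1)$, form a two-sided ideal. Let $\mc Q$ be the additive quotient category. If $f-g=h_0-h_1$, then adding the constant homotopy $f-h_0$ to $h$ gives a $\PP^1$-homotopy from $f$ to $g$. So a map which is invertible in $\mc Q$ is a cohomological equivalence of underlying presheaves.

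We claim that evaluation at the vertices, $ev:N_n^\gp\to(\PERF^\gp)^{n+1}$, is invertible in $\mc Q$. Let $z$ send $(E_0,\dots,E_n)$ to the direct sum over $i$ of the diagrams with $E_i$ in position $i$ and zero elsewhere. Then $ev\circ z=\id$. Tensoring termwise with the diagram
\[
\OO\xrightarrow{\ t\ }\OO(1)\xrightarrow{\ t\ }\cdots\xrightarrow{\ t\ }\OO(n)
\]
on $\PP^1$ gives an additive map $N_n\to N_n(-\times\PP^1)$. At $1$ this diagram is isomorphic to the constant diagram $\C$, so the map restricts to the identity. At $0$ it is the direct sum of the diagrams with $\C$ in a single position. A diagram which vanishes outside one position is naturally determined by its value there, so the map restricts to $z\circ ev$. This proves the claim. The same holds for $S_n\simeq N_{n-1}$.

Let $c:N_0\to N_n$ be the degeneracy, which forms constant diagrams. Under evaluation, the map $(c,s):N_0^\gp\oplus S_n^\gp\to N_n^\gp$ becomes
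\[
(E_0;E_1,\dots,E_n)\longmapsto(E_0,E_0+E_1,\dots,E_0+E_n),
\]
which is invertible. So $(c,s)$ is invertible in $\mc Q$. It is the direct sum of $\Phi_0\to\Phi_n$ and the identity of $S_n^\gp$. Hence $\Phi_0\to\Phi_n$ is invertible in $\mc Q$.
\end{proof}

\subsection{The computation}
For $r\in\Z$ and $n\ge\max(r,0)$, define
\[
\beta_{r,n}:BGL_n\to\PERF,\qquad V\mapsto V\oplus\OO^{n-r}[1].
\]

\begin{theorem}\label{THM:cohomology}
For every presheaf $Y$, the maps $\beta_{r,n}$ induce an isomorphism
\begin{align*}
H^j(Y\times\IVB,k)&\cong\prod_{r\in\Z}\lim_nH^j(Y\times BGL_n,k)\\
&=\prod_{r\in\Z}\ \bigoplus_{0\le2m\le j}H^{j-2m}(Y,k-m)\otimes R_m.
\end{align*}
In particular there are unique classes $c_i\in H^{2i}(\IVB,\Z(i)_\De)$ with $\beta_{r,n}^*c_i=c_i(V_n)$ for all $r$ and $n$.
\end{theorem}
\begin{proof}
The map $\kappa\beta_{r,n}$ is $V\mapsto\kappa(V)+(r-n)\kappa(\OO)$. These maps are compatible, up to homotopy, with $V\mapsto V\oplus\OO$. Choosing homotopies gives a map
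\begin{equation}\label{EQ:telescope}
\coprod_{r\in\Z}\colim_nBGL_n\longrightarrow\KK.
\end{equation}
Since $K$-theory commutes with filtered colimits, the stalk of $\KK$ at $x\in X$ is the $K$-theory of perfect complexes over the local ring $R=\OO_{X,x}$. By the Gillet--Waldhausen theorem and Quillen's theorem that the plus and $Q$ constructions agree, this is $\Z\times BGL(R)^+$; see \cite[Chapters IV and V]{We}. On each $BGL_n(R)$ the map \eqref{EQ:telescope} is the standard one. So \eqref{EQ:telescope} is a homology isomorphism on stalks, and hence a cohomological equivalence.

By proposition \ref{PROP:BGL} the towers $H^j(Y\times BGL_n,k)$ are eventually constant, so there is no $\lim^1$ term. Theorem \ref{THM:K} and corollary \ref{COR:IVB} complete the proof.
\end{proof}

Taking $Y=\pt$ and using note \ref{NOTE:cohomology} gives the following.

\begin{corollary}\label{COR:groups}
The group $H^q(\IVB,\Om^p)$ is zero for $p\neq q$, and $H^j(\IVB,\Om^{\ge k})$ is zero for $j<2k$. Moreover
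\[
H^{2k}(\IVB,\Om^{\ge k})\cong H^k(\IVB,\Om^k)=\prod_{r\in\Z}\C\otimes R_k,\qquad
H^{2k}(\IVB,\Lambda(k)_\De)=\prod_{r\in\Z}\Lambda\otimes R_k.
\]
\end{corollary}

\section{Chern Character $\hCh:\IVB\to\DD$}\label{SEC:lift}

A perfect complex $E$ on a presheaf $Y$ is a map $Y\to\PERF$, so it has Chern classes $c_i(E)\in H^{2i}(Y,\Z(i)_\De)$. This covers coherent sheaves on arbitrary complex manifolds, and equivariant complexes, for which $Y$ is a quotient stack. Let $\ch_0$ be the rank. For $k>0$ let $\ch_k\in H^{2k}(\PERF,\Q(k)_\De)$ be the $k$th Newton polynomial in the $c_i$, divided by $k!$.

\begin{proposition}\label{PROP:whitney}
On vector bundles the $c_i$ are the usual Deligne Chern classes. For an exact triangle $E'\to E\to E''$ on any presheaf we have $c(E)=c(E')c(E'')$ in integral Deligne cohomology, and so $\ch(E)=\ch(E')+\ch(E'')$. Moreover $\ch(E\otimes E')=\ch(E)\ch(E')$.
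\end{proposition}
\begin{proof}
The first claim is the case $r=n$ of the definition. By theorem \ref{THM:K} each $c_i$ is pulled back from $\KK$, so \eqref{EQ:additivity} gives $c(E)=c(E'\oplus E'')$. It remains to check two identities on $\PERF\times\PERF$, one for $\oplus$ and one for $\otimes$. By theorem \ref{THM:cohomology}, applied twice, we may check them after pulling back along all $\beta_{r,n}\times\beta_{r',n'}$.

The direct sum pulls back to $\beta_{r+r',n+n'}(V_n\oplus V_{n'})$, so the first identity is the Whitney formula for bundles. The tensor product pulls back to a direct sum of shifted vector bundles. So the second identity follows from additivity and the formula for bundles.
\end{proof}

We next evaluate $\Ch$ on split complexes. Consider $L_1\oplus\dots\oplus L_n\oplus\OO^{n-r}[1]$ with zero differential, where $L_a$ has transition functions $g^a_{ij}$. Use the trivial connection in each local frame. All higher homotopies are zero, so only one term of the trace in \cite[Definitions 3.7 and 3.12]{GMTZ} survives. A vertex is labeled by $r$, and for $k>0$ a $k$-simplex is labeled by
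\begin{equation}\label{EQ:split}
\pm\frac{u^k}{k!}\sum_{a=1}^n d\log g^a_{01}\wedge\dots\wedge d\log g^a_{k-1,k},
\end{equation}
with a sign depending only on $k$. Up to such a sign, this cocycle represents $\sum_ac_1(L_a)^k/k!$. We absorb the sign into the identification of the $k$th factor of $\HH$.

\begin{theorem}\label{THM:lift}
The map $\hCh=(\ch_k)_{k\geq0}:\IVB\to\DD$ is a lift of $\Ch:\IVB\to\HH$, and every lift is homotopic to it. It is additive and multiplicative. The space of lifts of $\Ch$ to $\DR$ is contractible.
\end{theorem}
\begin{proof}
Both $\Ch$ and the image of $\hCh$ are elements of $\prod_kH^k(\IVB,\Om^k)$. By theorem \ref{THM:cohomology} it suffices to compare their pullbacks along the $\beta_{r,n}$. By proposition \ref{PROP:BGL}, the map $(BGL_1)^n\to BGL_n$ is injective on Hodge cohomology, since it induces the inclusion of the symmetric polynomials. The stack $(BGL_1)^n$ is locally equivalent to the nerve of $(\OO^*)^n$, and there the two classes agree by \eqref{EQ:split}. So $\hCh$ lifts $\Ch$.

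By corollary \ref{COR:groups}, $\pi_0\Map(\IVB,\DD)\to\pi_0\Map(\IVB,\HH)$ is injective, which gives uniqueness. The same corollary shows that $\Map(\IVB,\DR)\to\Map(\IVB,\HH)$ is an equivalence, both spaces being homotopy discrete. Additivity and multiplicativity are proposition \ref{PROP:whitney}.
\end{proof}

\begin{remark}
Choose models in which $\DD\to\HH$ is a fibration between fibrant objects of the local injective model structure. Every simplicial presheaf is cofibrant there. So $\hCh$ is represented by an actual map of simplicial presheaves which lifts $\Ch$ strictly.
\end{remark}

\section{Characteristic Classes without Coherence}\label{SEC:natural}

\begin{definition}
A \emph{characteristic class} $\theta$ of bidegree $(j,k)$ assigns an element $\theta(E)\in H^j(X,k)$ to each isomorphism class of perfect complexes $E$ on each complex manifold $X$, such that $\theta(f^*E)=f^*\theta(E)$ for every holomorphic map $f$.
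\end{definition}

\begin{theorem}\label{THM:natural}
Every characteristic class is induced by a unique element of $H^j(\IVB,k)$. The same holds for characteristic classes defined only on compact manifolds.
\end{theorem}

Write $K_0(X)$ for the Grothendieck group of $\Perf(X)$. Let $K^{vb}(X)$ be the subgroup generated by vector bundles of constant rank.

\begin{lemma}\label{LEM:K0}
The element $\theta(E)$ depends only on the class $[E]\in K_0(X)$.
\end{lemma}
\begin{proof}
Let $\sim$ be the equivalence relation generated by identifying the restrictions to $0$ and $1$ of perfect complexes on $X\times\PP^1$. By lemma \ref{LEM:P1}, $\theta$ is constant on equivalence classes. The relation respects direct sums, and $E\oplus E[1]\sim0$, so the classes form a group. For a triangle $E'\xrightarrow{f}E\to E''$, the cone of $f\boxtimes t:E'\boxtimes\OO(-1)\to E\boxtimes\OO$ shows that $E''\sim E\oplus E'[1]$. Hence the map to this group factors through $K_0(X)$.
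\end{proof}

Every element of $K_0(X)$ is the class of a complex. So we regard $\theta$ as a function on $K_0(X)$, which need not be additive.

\begin{lemma}\label{LEM:vb}
If $\theta([V_{n,N}]+r)=0$ for all $n$, $N$ and $r\in\Z$, then $\theta$ vanishes on $K^{vb}(Y)$ for every manifold $Y$.
\end{lemma}
\begin{proof}
Write the given element as $[V]-[V'^\vee]$, with $V$ and $V'$ of ranks $n$ and $n'$. It is the pullback of $\xi=[T]-[T'^\vee]$ along a section of
\[
\Gr_n(V\oplus\OO^N)\times_Y\Gr_{n'}(V'\oplus\OO^N)\longrightarrow Y,
\]
where $T$ and $T'$ are the tautological bundles. Take $N$ large and apply lemma \ref{LEM:approx} twice. It then suffices to show that $\theta(\xi)$ vanishes on $Y\times\Gr_{n,N}\times\Gr_{n',N}$. There $\xi=[T\oplus T'']-N$, where $T''$ is the kernel of $\OO^N\to T'^\vee$. The bundle $T\oplus T''$ is a subbundle of $\OO^{2N}$, so it is pulled back from a Grassmannian.
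\end{proof}

To pass from bundles to complexes we need three geometric facts, which are proved in appendix \ref{APP:modifications}. A \emph{modification} is a proper map of manifolds which is biholomorphic between the complements of nowhere dense closed analytic subsets.

\begin{lemma}\label{LEM:injective}
A modification induces an injective map on $H^j(-,k)$.
\end{lemma}

\begin{lemma}\label{LEM:specialize}
Let $D\subset Y$ be a closed smooth hypersurface. Let $W$ be the blow-up of $Y\times\PP^1$ along $D\times0$, with exceptional divisor $P$. Let $s_0,s_1:Y\to W$ be the strict transforms of $Y\times0$ and $Y\times1$. If $\alpha\in H^j(W,k)$ vanishes on $P$, then $s_0^*\alpha=s_1^*\alpha$.
\end{lemma}

\begin{lemma}\label{LEM:devissage}
Let $E_1,\dots,E_l$ be perfect complexes on a connected manifold $X$. There are a modification $\pi:\widetilde X\to X$ and finitely many closed smooth hypersurfaces $i_a:D_a\to\widetilde X$, possibly disconnected, such that every $[\pi^*E_b]$ lies in $K^{vb}(\widetilde X)+\sum_ai_{a*}K_0(D_a)$.
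\end{lemma}

\begin{proof}[Proof of theorem \ref{THM:natural}]
The classes $\theta([V_{n,N}]+r-n)$ are compatible with the standard embeddings of $\Gr_{n,N}$ in $\Gr_{n,N+1}$ and in $\Gr_{n+1,N+1}$. By proposition \ref{PROP:BGL} and theorem \ref{THM:cohomology}, exactly one element of $H^j(\IVB,k)$ takes these values. Subtracting it and using lemma \ref{LEM:vb}, we may assume that $\theta$ vanishes on all groups $K^{vb}$. We must show that $\theta=0$.

For a proper submersion $p:Y\to X$, let $K(Y/X)\subset K_0(Y)$ be generated by the classes $[p^*E\otimes V]$, where $E\in\Perf(X)$ and $V$ is a vector bundle of constant rank on $Y$. We prove by induction on $\dim X$ that $\theta$ vanishes on $K(Y/X)$ for every $p$. The case $p=\id$ is the theorem. The induction starts with the empty manifold. Since cohomology takes disjoint unions to products, we may assume that $X$ is connected.

Let $\xi\in K(Y/X)$, and apply lemma \ref{LEM:devissage} to the finitely many complexes on $X$ which occur in $\xi$. Since $p$ is a submersion, $Y\times_X\widetilde X\to Y$ is a modification. By lemma \ref{LEM:injective} we may replace $X$ by $\widetilde X$. Then
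\[
\xi=\xi_0+\sum_{a=1}^m[p^*(i_{a*}G_a)\otimes V_a],\qquad\xi_0\in K^{vb}(Y),
\]
where each $G_a$ is a perfect complex on a closed smooth hypersurface of $X$, and each $V_a$ is a vector bundle on $Y$. We now use a second induction, on $m$. For $m=0$ we know that $\theta(\xi)=0$.

For $m>0$ write $\xi=\xi'+[p^*(i_*G)\otimes V]$, where $\xi'$ has $m-1$ such terms and $G$ lives on the hypersurface $i:D\to X$. Put $D'=p^{-1}(D)$ and $G'=p^*G\otimes V|_{D'}$. The last term of $\xi$ is the direct image of $G'$ under $D'\subset Y$. Form $W$, $P$, $s_0$ and $s_1$ as in lemma \ref{LEM:specialize} for $D'\subset Y$. Let $\rho:W\to Y$ be the projection, and let $e:D'\times\PP^1\to W$ be the strict transform of $D'\times\PP^1$. Set
\[
\eta=\rho^*\xi'+[e_*(G'\boxtimes\OO)]\in K_0(W).
\]

The image of $e$ is transverse to $s_1$ and disjoint from the image of $s_0$. Hence $s_1^*\eta=\xi$ and $s_0^*\eta=\xi'$. It meets $P$ transversally along a section $\Sigma$ of the $\PP^1$-bundle $\varpi:P\to D'$. Hence
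\[
\eta|_P=\varpi^*(\xi'|_{D'})+[\varpi^*G']\cdot\big(1-[\OO_P(-\Sigma)]\big).
\]
This element lies in $K(P/D)$ for the proper submersion $P\to D$. Since $\dim D<\dim X$, the first induction gives $\theta(\eta)|_P=0$. By lemma \ref{LEM:specialize} and the second induction, $\theta(\xi)=\theta(\xi')=0$.

If we start from a compact manifold, all manifolds occurring in this proof and in its lemmas are compact. This gives the last statement.
\end{proof}

\begin{corollary}
Two characteristic classes which agree on all elements $[V_{n,N}]+r$ agree everywhere. In particular, on compact manifolds the rational Deligne classes of Grivaux are the images of the integral classes $c_i$.
\end{corollary}
\begin{proof}
The first claim follows from the theorem. By \cite[Theorem 1.1]{Gv}, Grivaux's classes are defined on the Grothendieck group of coherent sheaves, which is $K_0(X)$ for compact $X$. They commute with pullback, satisfy the Whitney formula, and are the usual classes on vector bundles.
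\end{proof}

\section{The Induced Maps on Higher Homotopy Groups}\label{SEC:higher}

For a perfect complex $E$ put $\mc H(E)=\bigoplus_m\mc H^m(E)[-m]$. We first record a form of additivity which allows for unbounded complexes.

\begin{note}\label{NOTE:swindle}
Let $E_0,E_1,\dots$ be perfect complexes on $X$, almost all of which vanish near any given point. Suppose that we have triangles $E_{m+1}\to E_m\to Q_m$ for all $m$, or triangles $Q_m\to E_m\to E_{m+1}$ for all $m$. Their direct sum is a triangle of perfect complexes. Canceling $[\bigoplus_{m\ge1}E_m]$ gives
\[
[E_0]=\Big[\bigoplus_{m\geq 0}Q_m\Big]\quad\text{in }K_0(X).
\]
Applying this to the sequences $\tau_{\le-m}E$ and $\tau_{>m}E$ gives $[E]=[\mc H(E)]$. For fixed $X$, all triangles used in this last step are functorial in $E$. So by \eqref{EQ:additivity} the same computation holds in the group $\pi_0\Map(\PERF(X),\KK(X))$. That is, $\kappa\simeq\kappa\circ\mc H$ on $\PERF(X)$.
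\end{note}

If $X$ is compact, coherent sheaves have finite dimensional endomorphism algebras. So an automorphism $g$ of $E$ decomposes $\mc H(E)$ into generalized eigensheaves $E_\lambda$, for finitely many $\lambda\in\C^*$. We regard $\log\lambda$ as an element of $\C/\Q(1)=H^1(\pt,\Q(1)_\De)$.

\begin{theorem}\label{THM:higher}
Let $E$ be a perfect complex on a complex manifold $X$.
\begin{enumerate}
\item Every class in $H^j(\IVB,k)$ induces the zero map on $\pi_n(\Cech\IVB(X),E)$ for $n\ge2$. In particular $\Ch$ and $\hCh$ do.
\item If $X$ is compact, then $\Cech\Ch:\Cech\IVB(X)\to\HH(X)$ is homotopic to a locally constant map.
\item If $X$ is compact, then up to a universal sign the $k$th component of $\hCh$, for $k\geq1$, sends $g\in\mathrm{Aut}(E)=\pi_1(\Cech\IVB(X),E)$ to
\[
\sum_\lambda\log\lambda\cdot\ch_{k-1}(E_\lambda)\in H^{2k-1}(X,\Q(k)_\De).
\]
\end{enumerate}
\end{theorem}
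\begin{proof}
(1) By theorem \ref{THM:K} the class factors through $\kappa$. By note \ref{NOTE:swindle}, on $X$ it then factors through $\mc H$, and so through the groupoid of graded coherent sheaves. A groupoid has no homotopy groups above degree one.

(2) Let $B$ be the component of $E$ in $\PERF(X)$. By note \ref{NOTE:swindle}, $\kappa|_B$ factors through the classifying space of the discrete group of units of the finite dimensional algebra $A=\prod_m\mathrm{End}(\mc H^m(E))$. Let $J$ be the radical of $A$. The graded sheaves $J^i\mc H(E)$ form a finite $A$-stable filtration, whose quotients are modules over the semisimple algebra $A/J$. The sum of these quotients is therefore $\bigoplus_a\rho_a\otimes_\C F_a$, where the $\rho_a$ are the simple $A$-modules and the $F_a$ are perfect complexes with trivial action.

Regard $B$ as a constant presheaf. A map $B\to\HH(X)$ is then a Hodge class on $B\times X$, and each $\rho_a$ is a vector bundle on $B$. By \eqref{EQ:additivity}, proposition \ref{PROP:whitney} and theorem \ref{THM:lift}, the class of $\Ch|_B$ is $\sum_a\ch(\rho_a)\ch(F_a)$. The complex $R\Gamma(B,\A(k))$ consists of the singular cochains of $B$ with coefficients in $R\Gamma(\pt,\A(k))$. For the Hodge system it vanishes when $k>0$. So $\ch(\rho_a)=\dim\rho_a$. The class is thus pulled back from $X$, which means that the map is homotopic to a constant one.

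(3) Regard $g$ as a perfect complex on $S^1\times X$, with $S^1$ a constant presheaf. Filter each $E_\lambda$ by the kernels of the powers of $g-\lambda$. As in (2), the Chern character of this complex is $\sum_\lambda\ch(L_\lambda)\ch(E_\lambda)$, where $L_\lambda$ is the line bundle on $S^1$ with monodromy $\lambda$. For $k>0$ we have $H^{2k}(S^1,\Q(k)_\De)=H^{2k-1}(S^1,\C/\Q(k))$, which is zero unless $k=1$. So $\ch(L_\lambda)=1+c_1(L_\lambda)$, and $c_1(L_\lambda)$ evaluates to $\pm\log\lambda$ on the circle.
\end{proof}

\begin{remark}
The expression in (3) is nonzero for $k=1$, $E=\OO_X$ and $g=2$. So on every nonempty compact manifold $\hCh$ is strictly finer than $\Ch$. Compactness is needed in (2), since $\Ch$ sends the automorphism $z$ of $\OO_{\C^*}$ to $\pm dz/z$.
\end{remark}

\begin{remark}
The introduction of \cite{GMTZ} suggests a Grothendieck--Riemann--Roch theorem in the form of a square of spaces. Let $f:X\to Y$ be a map of compact manifolds. By (2), both composites $\PERF(X)\to\HH(Y)$ in that square are homotopic to locally constant maps. So the square commutes up to homotopy as soon as it commutes on $\pi_0$, which is the theorem of \cite{OTT2}. This argument gives no coherence of the homotopies as $f$ varies.
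\end{remark}

\appendix

\section{\v{C}ech Sheafification without Bounds}\label{APP:cech}

We prove proposition \ref{PROP:cech}. The refinement below is the classical one for paracompact spaces; compare \cite[Lemma 7.2.3.5]{Lu}.

\begin{lemma}\label{LEM:section}
Let $H$ be a presheaf of spaces on a covering sieve $S$ of a manifold $X$. Suppose that $H(\emptyset)$ and all stalks of $H$ are contractible. Then $\lim_{U\in S'}H(U)$ is nonempty for some covering sieve $S'\subset S$.
\end{lemma}
\begin{proof}
For a cover $\mc U=(U_i)_{i\in I}$ by members of $S$, put $T_\ell(\mc U)=\lim_\sigma H(U_\sigma)$. Here $\sigma$ runs through the nonempty subsets of $I$ with at most $\ell+1$ elements, and $U_\sigma=\bigcap_{i\in\sigma}U_i$. A refinement with index map $r$ induces a map on $T_\ell$, by way of $\tau\mapsto r(\tau)$. By cofinality, $\lim_\ell T_\ell(\mc U)$ is the limit of $H$ over the sieve generated by $\mc U$.

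Let $s\in T_\ell(\mc U)$. If $\sigma$ has $\ell+2$ elements, then the poset of its proper nonempty subsets is an $\ell$-sphere, so $s$ gives a map $s_\sigma:S^\ell\to H(U_\sigma)$. The point $s$ extends to $T_{\ell+1}(\mc U)$ exactly when all $s_\sigma$ are nullhomotopic. We claim that this is so after a refinement.

We may assume that $\mc U$ is locally finite. Choose an open cover $(W_i)_{i\in I}$ with $\overline{W_i}\subset U_i$. For each $x\in X$ choose an index $r(x)$ and an open neighborhood $V_x\subset W_{r(x)}$ of $x$ such that:
\begin{enumerate}
\item $V_x\cap W_i=\emptyset$ whenever $x\notin U_i$;
\item whenever $\sigma$ has $\ell+2$ elements and $x\in U_\sigma$, we have $V_x\subset U_\sigma$ and $s_\sigma$ is nullhomotopic in $H(V_x)$.
\end{enumerate}
This is possible by local finiteness, and because the stalk at $x$ is contractible.

Let $\tau\subset X$ have $\ell+2$ elements. If $V_\tau=\emptyset$, there is no obstruction at $\tau$, since $H(\emptyset)$ is contractible. If $r$ is not injective on $\tau$, then $s$ is already defined on $r(\tau)$ and supplies the nullhomotopy. In the remaining case pick $x\in\tau$. Then $V_x$ meets $W_{r(y)}$ for every $y\in\tau$, so $x\in U_{r(\tau)}$ by (1). By (2) the sphere $s_{r(\tau)}$ is nullhomotopic in $H(V_x)$, and hence in $H(V_\tau)$. This proves the claim.

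Since the stalks are nonempty, $T_0$ is nonempty for some cover. By the claim, $T_m$ is nonempty for some cover, where $m=\dim_{\mathbb R}X$. Refine once more, so that all intersections of $m+2$ distinct members are empty. Then $\lim_\ell T_\ell\simeq T_m$ is nonempty.
\end{proof}

\begin{proof}[Proof of proposition \ref{PROP:cech}]
Put $G=LF$, so that $\Cech G(X)\simeq G(X)$. It suffices to solve, up to homotopy, every lifting problem of $S^{n-1}\to D^n$ against $\Cech F(X)\to\Cech G(X)$. Since the colimit over sieves is filtered, such a problem is defined on some covering sieve $S$. For $U\in S$, let $H(U)$ be the space of solutions of its restriction to $F(U)\to G(U)$. This is a finite limit of copies of $F(U)$, $G(U)$ and a point. The map $F\to G$ is an equivalence on stalks and on $\emptyset$, so $H$ satisfies the hypotheses of lemma \ref{LEM:section}. A point of $\lim_{S'}H$ is a solution.
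\end{proof}

\section{Modifications and Blow-ups}\label{APP:modifications}

We prove the three lemmas used in section \ref{SEC:natural}.

\begin{proof}[Proof of lemma \ref{LEM:injective}]
Let $\pi:\widetilde Y\to Y$ be a modification. We show that $\pi^*:\A(k)\to R\pi_*\A(k)$ is split injective in the derived category of $Y$.

The complexes $\Om^k$, $\Om^{\ge k}$ and $\Om^\bullet$ have fine resolutions both by smooth forms and by currents. Pushforward of currents preserves bidegrees, commutes with $\partial$ and $\bar\partial$, and satisfies $\pi_*\pi^*\alpha=\alpha$ for smooth $\alpha$. This gives compatible retractions for these complexes.

For constant coefficients, $\pi^!\Lambda=\Lambda$, because the manifolds are oriented and of the same dimension. So Verdier duality identifies maps $R\pi_*\Lambda\to\Lambda$ with $H^0(\widetilde Y,\Lambda)$, and maps $R\pi_*\Lambda\to\C$ with $H^0(\widetilde Y,\C)$. Such maps are therefore determined over the dense open set where $\pi$ is an isomorphism. It follows that the map corresponding to $1$ is a retraction, and that it is compatible with the retraction for $\Om^\bullet\simeq\C$.

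Finally consider the triangle $\Lambda(k)_\De\to\Lambda(k)\oplus\Om^{\ge k}\to\Om^\bullet$. Complete the retractions on the last two terms to a map of triangles. Its composite with $\pi^*$ is the identity on two terms, and hence an automorphism of $\Lambda(k)_\De$.
\end{proof}

\begin{proof}[Proof of lemma \ref{LEM:specialize}]
Let $b:W\to Z=Y\times\PP^1$ be the blow-up and $C=D\times0$ its center. The square of complexes on $Z$ formed by $\A(k)_Z$, $\A(k)_C$, $Rb_*\A(k)_W$ and $Rb_*\A(k)_P$ is homotopy cartesian. For constant sheaves this is proper base change. For $\Om^p$ it is the standard fact that $b_*\Om^p_W=\Om^p_Z$, that $b_*\Om^p_P=\Om^p_C$, and that $R^qb_*\Om^p_W\to R^qb_*\Om^p_P$ is an isomorphism for $q\ge1$ \cite[Proposition 3.3]{GN}. This fact is local on $Z$, so its algebraic and analytic versions are equivalent by relative GAGA. The other coefficient systems are finite extensions of these.

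Hence the sequence
\[
H^j(Z,k)\to H^j(W,k)\oplus H^j(C,k)\to H^j(P,k)
\]
is exact. The pair $(\alpha,0)$ maps to zero, so $\alpha=b^*\alpha'$ for some $\alpha'$. Since $bs_0$ and $bs_1$ are the inclusions at $0$ and $1$, lemma \ref{LEM:P1} applied to $\alpha'$ gives the claim.
\end{proof}

\begin{proof}[Proof of lemma \ref{LEM:devissage}]
We use two known results, both valid for noncompact $X$. First, for a coherent sheaf $\mc F$ there is a modification $\pi$ such that the ordinary pullback of $\mc F$, modulo torsion, is locally free (\cite[Theorem 3.5]{Ro}, followed by resolution of singularities). Second, for a nowhere dense closed analytic subset there is a modification on which its preimage is a divisor with normal crossings \cite{AHV, Wl}.

By note \ref{NOTE:swindle} we may replace each $E_b$ by $\mc H(E_b)$. Since $X$ is connected, only finitely many of the sheaves $\mc H^m(E_b)$ have positive generic rank. Apply the first result to each of these in turn. On the resulting modification, $\pi^*E_b$ maps to a finite direct sum of shifted vector bundles, by a map which is generically a quasi-isomorphism. Its fiber $T_b$ is perfect, and the support of $T_b$ is a nowhere dense closed analytic subset. It remains to treat the classes $[T_b]$, and we may pull them back along further modifications.

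By the second result, we may assume that all $T_b$ are supported on a divisor with normal crossings. This divisor may have infinitely many components. Let $d=\dim X$. Blow up the locus where $d$ local branches meet, then the strict transform of the locus where at least $d-1$ meet, and so on. Locally this is the toric modification given by barycentric subdivision of an orthant. The components of the total transform correspond to the faces of the orthant, and components belonging to distinct faces of the same dimension are disjoint. Grouping them by that dimension exhibits the total transform as a union of closed smooth hypersurfaces $D_1,\dots,D_d$. Let $\mc I_1,\dots,\mc I_d$ be their ideals.

Let $T$ be the pullback of one of the $T_b$. Put $\mc T_0=\mc H(T)$ and $\mc T_{m+1}=\mc I_{a(m)}\mc T_m$, where $a(m)\in\{1,\dots,d\}$ is congruent to $m$ modulo $d$. By the Nullstellensatz, almost all $\mc T_m$ vanish near any given point. Note \ref{NOTE:swindle} now gives
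\[
[T]=[\mc T_0]=\sum_{a=1}^d\Big[\bigoplus_{a(m)=a}\mc T_m/\mc T_{m+1}\Big].
\]
The $a$th term is a locally finite sum of shifted coherent sheaves annihilated by $\mc I_a$. Since $D_a$ is smooth, it is the direct image of a perfect complex on $D_a$.
\end{proof}

\end{document}
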